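\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\myqed}{\hfill$\square$}

\title{The Value of a Taste for Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the decision problem of Ashkenazi-Golan, Karos, and Lehrer, the payoff of an action falls with the frequency of its past use. We compute the optimal long-run payoff. It is the expected payoff of the greedy strategy when the fatigue parameter is multiplied by a random variable of mean one, whose law depends only on how payoffs are evaluated. This law is uniform for the limit inferior and exponential for the limit superior, and discounting gives a one-parameter family in between. The optimal limit superior exceeds the best stationary payoff whenever two basic payoffs differ, which corrects an earlier criterion. It does so by a factor of at most $4/e$, and this bound is sharp. Under discounting, and again if two basic payoffs differ, the stationary payoff is asymptotically optimal exactly when memory is much shorter than the planning horizon. We also treat nonlinear fatigue.
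\end{abstract}

\noindent\textbf{Keywords:}\quad Repeated decision problem; frequency-dependent payoffs; stationary strategies; discounting

\section{Introduction}

An old French anecdote tells of a confessor who was served partridge, his favorite dish, at every meal, until he cried out ``toujours perdrix!''\footnote{The host is usually said to have been Henry IV.}
Suppose that he had been allowed to write the menu himself. He would have mixed in humbler dishes, but which ones, and when? And how well could he have dined?

We answer these questions in the model of \citet{AKL}, henceforth AKL.\footnote{Statements and numbers of results refer to the arXiv version of May 2024.}
Each of finitely many actions has a basic payoff $u_a\ge0$. Choosing $a$ pays $(1-\gamma\varphi)u_a$, where $\varphi$ is the past frequency of $a$ and $\gamma\in(0,1]$ measures fatigue. AKL compare three optimal values with the best payoff $V^*_\gamma$ of a stationary strategy. The optimal limit inferior $\underline V_\gamma$ of the average payoffs equals $V^*_\gamma$ (their Theorem 4.2). The optimal limit superior $\overline V_\gamma$ exceeds $V_\gamma^*$ if the best stationary strategy uses two actions with different basic payoffs (Theorem 5.4). If past actions are discounted by $\lambda$ and future payoffs by $\delta$, the value is close to $V^*_\gamma$ when $\lambda$ is close to one and $\delta$ exceeds a threshold that depends on $\lambda$ (Theorem 6.1). They do not determine $\overline V_\gamma$, or the discounted value outside this regime.

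Our main result, Theorem \ref{thm:main}, gives these values by a single formula. For the limit superior it yields
\begin{align}\label{eq:intro}
\overline V_\gamma=\E\Big[\max_{a}\ (1-\gamma\xi_a)u_a\Big],
\end{align}
where the $\xi_a$ are independent exponential variables of mean one. An optimal plan starts with all actions, uses the poor ones most, and retires them one after another at explicit times. It follows that $\overline V_\gamma>V^*_\gamma$ if and only if the basic payoffs are not all equal. AKL announce this strict inequality informally at the start of their Section 5. Their Theorem 5.4, however, states that the narrower condition above is also necessary, and that part is false (Example \ref{ex:counter}).\footnote{The abstract of the journal version states only the correct implication.} We find the largest possible ratio $\overline V_\gamma/V^*_\gamma$ for each $\gamma$; it never exceeds $4/e$. We also find the discounted value for every way in which $\lambda$ and $\delta$ can approach one. Finally, we extend the result on the limit inferior to arbitrary continuous fatigue, and we compute the limit superior for a broad class of nonlinear fatigue functions.

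The model belongs to the literature on habit formation that follows \citet{BM}, and preferences that depend on past frequencies are axiomatized by \citet{DKL}. Games with frequency-dependent payoffs were studied by \citet{JBW}. Closest to our analysis, apart from AKL, is the work of \citet{AP19} on \emph{separable} payoffs, which are the sum of a term in the current actions and a linear term in the frequencies. They obtain the limit of the finite-horizon values from a continuous-time problem, and they describe an earlier example of Contou-Carr\`ere in which the optimal plan switches actions after an asymptotically fixed fraction of the horizon. \citet{AP26} give a separable two-action example whose average value tends to $1+1/e$ and whose discounted value has a smaller limit. They also report integral formulas by Pnevmatikos for both limits in all separable games. So a gap between average and discounted values is a known effect of frequency dependence. With separable payoffs the one-player problem is linear and can be solved period by period. Here the current action multiplies its own frequency, so all periods interact.

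Our tools have familiar origins. The quadratic potential and the associated inner product are used by AKL. The coordinates that separate the actions are weighted Helmert contrasts \citep{Lan}; a similar reduction of a static problem to scalar ones appears in Theorem 8.7 of the preprint \citet{Exp}. The scalar problems are solved by ironing, as in \citet{BBBB} and \citet{Mye}.

Section \ref{sec:prelim} sets up the model and its continuous-time version. Section \ref{sec:greedy} decomposes the stage payoff and relates stationary to greedy behavior. Section \ref{sec:liminf} treats the limit inferior. The general formula is proved in Section \ref{sec:main}, and it is applied to the limit superior in Section \ref{sec:limsup} and to discounting in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

Let $A=\{1,\dots,m\}$ be the set of \emph{actions}, with \emph{basic payoffs} $u_1\ge\dots\ge u_m\ge0$, and let $\gamma\in(0,1]$. Merging all actions with basic payoff zero changes no stage payoff. Leaving aside the trivial case in which a single action remains, we therefore assume that $m\ge2$ and $u_{m-1}>0$. We write $e_a$ for the unit vectors of $\R^A$, $\one$ for the vector of ones, and
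\[
\langle x,y\rangle=\sum_{a\in A}u_ax_ay_a,\qquad \|x\|^2=\langle x,x\rangle .
\]

A \emph{history} is a sequence $\vec a=(\vec a_1,\vec a_2,\dots)$ of actions, and $\vec a^t$ denotes its first $t$ terms. For $\lambda\in(0,1]$, the \emph{frequency} of $a$ and the \emph{stage payoff} are
\[
\varphi^\lambda(a\mid\vec a^t)=\frac{\sum_{i\le t:\,\vec a_i=a}\lambda^{t-i}}{\sum_{i\le t}\lambda^{t-i}},\qquad
r^\lambda_t(\vec a)=\big(1-\gamma\varphi^\lambda(\vec a_t\mid\vec a^{t-1})\big)u_{\vec a_t},
\]
with $\varphi^\lambda=0$ at the empty history. Put $\varphi=\varphi^1$ and $U^T(\vec a)=\frac1T\sum_{t\le T}r^1_t(\vec a)$. The values of interest are
\begin{align*}
\underline V_\gamma&=\sup_{\vec a}\liminf_{T\to\infty} U^T(\vec a),&
\overline V_\gamma&=\sup_{\vec a}\limsup_{T\to\infty} U^T(\vec a),\\
v^T&=\max_{\vec a}U^T(\vec a),&
V^{\lambda,\delta}&=\max_{\vec a}\,(1-\delta)\sum_{t\ge1}\delta^{t-1}r_t^\lambda(\vec a),
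\end{align*}
where $\delta\in(0,1)$. A history is \emph{stationary} if $\varphi(\cdot\mid\vec a^t)$ converges. The best limit of $U^T$ along a stationary history is $V^*_\gamma=\max_{x\in\Delta(A)}\langle x,\one-\gamma x\rangle$.

\begin{example}\label{ex:counter}
Let $u=(10,1)$ and $\gamma=0.4$. The best stationary frequency is $e_1$, and $V^*_\gamma=6$. Now play action $2$ in the first $\alpha T$ periods and action $1$ afterwards. As $T\to\infty$, the average payoff at $T$ tends to
\[
0.6\alpha+10\int_\alpha^1\Big(1-0.4\Big(1-\frac\alpha s\Big)\Big)ds=6-5.4\alpha+4\alpha\ln\frac1\alpha .
\]
For $\alpha=0.1$ this exceeds $6.38$. Repeating the plan on rapidly growing horizons (Lemma \ref{lem:concat}) gives $\overline V_\gamma>V^*_\gamma$, although the best stationary frequency uses a single action. \myqed
\end{example}

\noindent We shall work in continuous time. A \emph{path} is a Lipschitz map $y:[0,\infty)\to\R^A$ with $y(0)=0$ and $\dot y(s)\in\Delta(A)$ almost everywhere. Its frequency at time $s$ is $x(s)=y(s)/s$. An \emph{evaluation} is a bounded, nonincreasing, right-continuous probability density $w$ on $(0,\infty)$. Define
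\[
J_w(y)=\int_0^\infty w(s)\big\langle\dot y(s),\one-\gamma x(s)\big\rangle\,ds,\qquad V(w)=\sup_yJ_w(y).
\]
Let $\kappa(s)=w(s)/s$ and $W(s)=\int_s^\infty\kappa$, and let $M$ and $K$ be the measures with $M((s,\infty))=w(s)$ and $K((s,\infty))=\kappa(s)$. The product rule and Tonelli's theorem give
\begin{gather}
s\,dK=dM+\kappa\,ds,\qquad \int s\,dM=\frac12\int s^2\,dK=1,\label{eq:MK}\\
J_w(y)=\int\langle\one,y\rangle\,dM-\frac\gamma2\int\|y\|^2\,dK.\label{eq:J}
\end{gather}
The set of paths is compact under locally uniform convergence, so (\ref{eq:J}) shows that $V(w)$ is attained.

The next lemma links paths to histories. Discounting the past amounts to letting the periods grow geometrically.

\begin{lemma}\label{lem:approx}
Let $\lambda\in(0,1]$, $C>0$, and $s_t=C\sum_{i=1}^t\lambda^{-i}$. For an evaluation $w$ let $\eta_t=\int_{s_{t-1}}^{s_t}w$. Then
\[
\Big|\sup_{\vec a}\sum_{t\ge1}\eta_tr^\lambda_t(\vec a)-V(w)\Big|\le16mu_1\sum_{t\ge1}\eta_t\Big(1-\lambda+\frac1t\Big).
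\]
\end{lemma}

\begin{proof}
Let $\nu_t=s_t-s_{t-1}$ and $\beta_t=\nu_t/s_t=1/\sum_{i=0}^{t-1}\lambda^i$. Then $\nu_t$ is nondecreasing, $\beta_t$ is decreasing, and $\beta_t=1-\lambda+\lambda^t\beta_t\le1-\lambda+1/t$. Put $\Sigma=\sum_t\eta_t\beta_t$.

For a history $\vec a$ let $y^{\vec a}$ be the path with velocity $e_{\vec a_t}$ on $(s_{t-1},s_t]$. On this interval its frequency is a convex combination of $\varphi^\lambda(\cdot\mid\vec a^{t-1})$ and $e_{\vec a_t}$, with weight at most $\beta_t$ on the latter. Hence $|\sum_t\eta_tr^\lambda_t(\vec a)-J_w(y^{\vec a})|\le u_1\Sigma$.

Conversely, given a path $y$, let $\vec a_t$ maximize $y_a(s_t)-y^{\vec a}_a(s_{t-1})$ over $a$. We say that $\vec a$ \emph{tracks} $y$. The maximum is positive, since these numbers sum to $\nu_t$. By induction, $h=y^{\vec a}-y$ satisfies $h_a(s_t)\le\nu_t$ for all $a$ and $t$. As the coordinates of $h$ sum to zero, for $s\in(s_{t-1},s_t]$ we get
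\begin{align}\label{eq:track}
|h(s)|_1\le\min(2s,\,4m\nu_t)\le(4m+2)\beta_ts\le5m\beta_ts .
\end{align}
Let $\beta(s)=\beta_t$ on $(s_{t-1},s_t]$. Since $\beta$ is nonincreasing, $\int\beta(s)s\,dM\le\int\big(\int_0^s\beta\big)dM=\int\beta w\,ds=\Sigma$. So (\ref{eq:MK}) and (\ref{eq:J}) give
\[
|J_w(y^{\vec a})-J_w(y)|\le u_1\int|h|_1\,(dM+s\,dK)=u_1\int|h|_1\,(2\,dM+\kappa\,ds)\le15mu_1\Sigma .\qedhere
\]
\end{proof}

\section{Greedy behavior and random fatigue}\label{sec:greedy}

With the convention $1/0=\infty$ and $1/\infty=0$, define
\[
S_k=\sum_{j\le k}\frac1{u_j},\qquad
b_k=\frac1{S_{k-1}}-\frac1{S_k}\quad(k\ge2),\qquad
c_k=\frac1\gamma\sum_{j<k}\Big(1-\frac{u_k}{u_j}\Big).
\]
Then $b_k>0$ and $0=c_1\le\dots\le c_m$. Moreover, $c_m=0$ if and only if all basic payoffs are equal. For $k\ge2$ and $p\in\R^A$ let
\[
\zeta_k(p)=\sum_{j<k}p_j-u_kS_{k-1}p_k .
\]
In these coordinates the stage payoff splits into $m-1$ scalar terms. Sums over $k$ run from $2$ to $m$.

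\begin{lemma}\label{lem:split}
Let $p,x\in\Delta(A)$, $q_k=1-\zeta_k(p)$, and $z_k=1-\zeta_k(x)$. Then $q_k,z_k\ge0$ and
\begin{align}\label{eq:split}
\langle p,\one-\gamma x\rangle=(1-\gamma)u_1+\gamma\sum_kb_k\big[z_k+q_k(1-c_k-z_k)\big].
\end{align}
Moreover, $\sum_kb_k=u_1-1/S_m$ and $\gamma\sum_kb_kc_k=u_1-m/S_m$.
\end{lemma}

\begin{proof}
We have $q_k=\sum_{j\ge k}p_j+u_kS_{k-1}p_k\ge0$, and likewise $z_k\ge0$. For arbitrary $p,x\in\R^A$ with partial sums $P_k,X_k$, expanding both sides shows that
\[
\frac{P_{k-1}X_{k-1}}{S_{k-1}}+u_kp_kx_k=\frac{P_kX_k}{S_k}+b_k\zeta_k(p)\zeta_k(x).
\]
Summing gives $\langle p,x\rangle=P_mX_m/S_m+\sum_kb_k\zeta_k(p)\zeta_k(x)$. Since $\zeta_k(e_1)=1$ and $\zeta_k(\one)=\gamma c_k$, the last two claims are the cases $\langle e_1,e_1\rangle$ and $\langle e_1,\one\rangle$. For $p,x\in\Delta(A)$ we get
\[
\langle p,\one-\gamma x\rangle=\frac{m-\gamma}{S_m}+\gamma\sum_kb_k(1-q_k)(c_k-1+z_k).
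\]
Subtracting the case $p=x=e_1$ yields (\ref{eq:split}).
\end{proof}

\noindent We shall maximize the terms of (\ref{eq:split}) separately. The following lemma puts the maximizers back together. Let $\omega^n$ be the distribution on $\{1,\dots,n\}$ that is proportional to $1/u_a$, with $\omega^m=e_m$ if $u_m=0$.

\begin{lemma}\label{lem:glue}
Let $n\in A$ and $\vartheta\ge0$ satisfy $c_n\vartheta\le1$. Then
\[
p^{n,\vartheta}=\frac\vartheta\gamma\sum_{a\le n}e_a+\Big(1-\frac{n\vartheta}\gamma\Big)\omega^n
\]
belongs to $\Delta(A)$, and $1-\zeta_k(p^{n,\vartheta})$ equals $1-c_k\vartheta$ for $2\le k\le n$ and $0$ for $k>n$.
\end{lemma}

\begin{proof}
Write $p=p^{n,\vartheta}$. Its coordinates sum to one, and the formulas follow from $\zeta_k(\omega^n)=0$ for $k\le n$. If $n=1$, then $p=e_1$. Otherwise $(1+u_nS_{n-1})p_n=1-c_n\vartheta\ge0$, and $u_ap_a-u_np_n=(u_a-u_n)\vartheta/\gamma\ge0$ for $a<n$.
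\end{proof}

\noindent The lines $s\mapsto(k-s)/S_k$ and $s\mapsto(k-1-s)/S_{k-1}$ differ by $b_k(s-\gamma c_k)$. Hence, for $s\ge0$,
\[
G(s):=\max_{1\le n\le m}\frac{n-s}{S_n}=(1-s)u_1+\sum_kb_k(s-\gamma c_k)^+ .
\]
The number $G(\gamma)$ is the level at which stage payoffs settle under the \emph{greedy} strategy, which always maximizes the current payoff (see AKL, Proposition 3.1). We use this only as an interpretation. For a function $\Psi$ on $[0,\infty)$ put
\begin{align}\label{eq:cV}
\cV(\Psi)=(1-\gamma)u_1+\gamma\sum_kb_k\Psi(c_k).
\end{align}
If $\Psi(c)=\E(\xi-c)^+$ for a random variable $\xi\ge0$ of mean one, then $\cV(\Psi)=\E\,G(\gamma\xi)$. This is the expected greedy payoff under the random fatigue $\gamma\xi$.

\begin{proposition}\label{pro:stat}
Let $\Psi_0(c)=(1-c/2)_+^2$. Then $V^*_\gamma=\cV(\Psi_0)=\E\,G(\gamma\xi)$, where $\xi$ is uniform on $[0,2]$.
\end{proposition}

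\begin{proof}
For $p=x$ the $k$-th bracket in (\ref{eq:split}) is $z_k(2-c_k-z_k)\le\Psi_0(c_k)$, with equality at $z_k=(1-c_k/2)^+$. Lemma \ref{lem:glue}, with $\vartheta=1/2$ and $n=\max\{k:c_k\le2\}$, gives equality for all $k$ at once.
\end{proof}

\section{Only stationary strategies achieve $\underline V_\gamma$}\label{sec:liminf}

In this section fatigue need not be linear. Let action $a$ pay $g_a(\varphi(a\mid\vec a^{t-1}))$, where $g_a:[0,1]\to\R$ is any continuous function. Define $U^T,v^T,\underline V,\overline V$ as before, and let
\[
f(x)=\sum_ax_ag_a(x_a),\qquad\Phi(x)=\sum_a\int_0^{x_a}g_a,\qquad V^*=\max_{\Delta(A)}f.
\]
For a path $y$ we have $\frac d{ds}\big(s\Phi(x)\big)=\Phi(x)-f(x)+\sum_a\dot y_ag_a(x_a)$. So its total payoff up to time $T$ is
\begin{align}\label{eq:P}
P_y(T):=\int_0^T\sum_a\dot y_ag_a(x_a)\,ds=T\Phi(x(T))-\int_0^T(\Phi-f)(x(s))\,ds .
\end{align}
Associate with a history $\vec a$ the path $y^{\vec a}$ from Lemma \ref{lem:approx}, with $s_t=t$. By uniform continuity,
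\begin{align}\label{eq:UP}
\sup_{\vec a}\big|U^T(\vec a)-P_{y^{\vec a}}(T)/T\big|\to0 .
\end{align}
In particular, $U^T(\vec a)\to f(x)$ if the frequencies of $\vec a$ tend to $x$. Every $x\in\Delta(A)$ arises in this way, by tracking the path $s\mapsto sx$.

The idea of the next proof is that an average payoff above $V^*$ forces a bounded quantity to grow.

\begin{theorem}\label{thm:liminf}
For all continuous $g_a$ it holds that $\underline V=V^*$. If $f$ has a unique maximizer $x^*$, as it does under linear fatigue, then $\liminf_TU^T(\vec a)=\underline V$ if and only if $\varphi(\cdot\mid\vec a^t)\to x^*$.
\end{theorem}

\begin{proof}
Fix $\vec a$ and let $y=y^{\vec a}$. In logarithmic time put $X(\sigma)=x(e^\sigma)$, $U(\sigma)=e^{-\sigma}P_y(e^\sigma)$, and $H=\Phi(X)-U$. The functions $X$ and $H$ are bounded and Lipschitz, and by (\ref{eq:P})
\[
H'=\Phi(X)-H-f(X)=U-f(X).
\]
Thus $H'\ge U-V^*$. As $H$ is bounded, $\liminf U\le V^*$, and (\ref{eq:UP}) proves the first claim.

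Suppose that $\liminf U=V^*$ and that $x^*$ is unique. Let $\sigma_i\to\infty$. Along a subsequence, the shifts $(X,H)(\sigma_i+\cdot)$ converge locally uniformly to a bounded Lipschitz pair $(\tilde X,\tilde H)$ on $\R$, and
\[
\tilde H'=\Phi(\tilde X)-\tilde H-f(\tilde X)\ge V^*-f(\tilde X)\ge0 .
\]
So $\tilde H$ has limits at $\pm\infty$, and $V^*-f(\tilde X)$ is integrable and uniformly continuous. Hence $\tilde X\to x^*$ at both ends. Then $\tilde H'$ has limits at both ends too, and they must vanish. This gives $\tilde H(-\infty)=\Phi(x^*)-V^*=\tilde H(\infty)$. Therefore $\tilde H$ is constant and $\tilde X\equiv x^*$. As $(\sigma_i)$ was arbitrary, $X(\sigma)\to x^*$. The converse was noted above. Under linear fatigue $f$ is strictly concave on $\Delta(A)$, because $u_{m-1}>0$.
\end{proof}

\section{The value of an evaluation}\label{sec:main}

We return to linear fatigue. In Subsection \ref{sub:scalar} we solve the scalar problem to which Lemma \ref{lem:split} leads. In Subsection \ref{sub:formula} we decide when its solutions fit together.

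\subsection{The scalar problem}\label{sub:scalar}

Let $\mathcal Z$ be the set of nondecreasing, locally Lipschitz functions $Z:(0,\infty)\to[0,\infty)$ for which $Z(s)/s$ is bounded. For $c\ge0$ and $Z\in\mathcal Z$ define
\begin{align}\label{eq:I}
I_{w,c}(Z)=\int_0^\infty w\Big[\frac Zs+\dot Z\Big(1-c-\frac Zs\Big)\Big]ds=\int\Big(sZ-\frac{Z^2}2\Big)dK-c\int Z\,dM,
\end{align}
where the second form follows from Tonelli's theorem and (\ref{eq:MK}). Let $\Psi_w(c)=\sup_{Z\in\mathcal Z}I_{w,c}(Z)$. This function does not depend on $A$, $u$, or $\gamma$.

\begin{lemma}\label{lem:verify}
Let $Z\in\mathcal Z$ and $\Lambda(s)=W(s)+(1-c)w(s)-\int_{(s,\infty)}Z\,dK$. Suppose that $\Lambda\le0$ and $\Lambda\dot Z=0$ almost everywhere. Then $Z$ maximizes $I_{w,c}$, every maximizer agrees with $Z$ outside a $K$-null set, and $\Psi_w(c)=\frac12\int Z^2dK$.
\end{lemma}

\begin{proof}
Let $\tilde Z\in\mathcal Z$ and $h=\tilde Z-Z$. By (\ref{eq:I}), (\ref{eq:MK}), and Fubini's theorem,
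\[
I_{w,c}(\tilde Z)-I_{w,c}(Z)=\int\Lambda\dot h\,ds-\frac12\int h^2dK\le-\frac12\int h^2dK .
\]
For $\tilde Z=0$ the inequality is an equality, which gives the value.
\end{proof}

\begin{lemma}\label{lem:horizon}
For $w=\one_{(0,1)}$ the function $Z(s)=\min(s,e^{-c})$ is optimal, every maximizer agrees with it on $(0,1]$, and $\Psi_w(c)=e^{-c}$.
\end{lemma}

\begin{proof}
The measure $K$ has density $s^{-2}$ on $(0,1)$ and a unit atom at $1$. With $\tau=e^{-c}$ we find that $\Lambda(s)=1+\ln(\tau/s)-\tau/s\le0$ on $(\tau,1)$ and that $\Lambda=0$ elsewhere. Moreover, $\frac12\int Z^2dK=\tau$.
\end{proof}

\noindent Call $w$ a \emph{scale mixture} of $\tilde w$ if it is the density of $LX$, where $X$ has density $\tilde w$ and $L>0$ is independent of $X$. In that case
\begin{align}\label{eq:mix}
I_{w,c}(Z)=\E\,I_{\tilde w,c}\big(Z(L\,\cdot)/L\big)\le\Psi_{\tilde w}(c).
\end{align}
Every evaluation is a scale mixture of $\one_{(0,1)}$, with $L$ distributed as $s\,dM$. On the other hand, linear functions $Z$ achieve $\Psi_0(c)$. So
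\[
(1-c/2)_+^2\le\Psi_w(c)\le e^{-c}.
\]
As a supremum of affine functions, $\Psi_w$ is convex. By these bounds, minus its right derivative is the tail function of a random variable $\xi_w\ge0$ of mean one, and $\Psi_w(c)=\E(\xi_w-c)^+$.

Call $w$ \emph{smooth} if it is positive and twice continuously differentiable. Then $\dot\kappa<0$, and we define
\[
\theta(s)=\frac{dM}{dK}(s)=\frac{-s^2\dot w(s)}{w(s)-s\dot w(s)}\in[0,s),\qquad F_c(s)=s-c\,\theta(s).
\]
Now $I_{w,c}(Z)=\int(F_cZ-Z^2/2)\,dK$, so the best $Z$ is an ironed version of $F_c$.

\begin{lemma}\label{lem:iron}
Let $w$ be smooth. For each $c\ge0$, $I_{w,c}$ has a unique maximizer $Z_c$, and there is a closed set $\Gamma_c\subseteq(0,\infty)$ such that $\dot Z_c=(1-c\dot\theta)\one_{\Gamma_c}$ almost everywhere. The sets $\Gamma_c$ decrease in $c$, and $\Gamma_0=(0,\infty)$. Each $s_0>0$ is an interior point of $\Gamma_c$ for all small $c$.
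\end{lemma}

\begin{proof}
The map $\kappa$ is a decreasing diffeomorphism of $(0,\infty)$. Define $C_c$ on $[0,\infty)$ by $C_c(0)=0$ and $C_c(\kappa(s))=W(s)+(1-c)w(s)$. Then $C_c'(\kappa(s))=F_c(s)$. In particular $C_0$ is concave and increasing, and its slope tends to zero. Let $\hat C_c$ be the least concave nondecreasing majorant of $C_c$, so that $0\le\hat C_c\le C_0$. Let $\Gamma_c$ be the set of $s$ with $\hat C_c(\kappa(s))=C_c(\kappa(s))$.

Near a point where $\hat C_c>C_c$, the function $\hat C_c$ is affine, since otherwise we could replace it by a short chord. At a contact point it lies between $C_c$ and a supporting line, so it has the derivative $C_c'$ there. Hence $Z_c(s):=\hat C_c'(\kappa(s))$ is well defined, continuous, nonnegative, and nondecreasing. It equals $F_c$ on $\Gamma_c$ and is locally constant elsewhere. Also $Z_c(s)\le C_0(\kappa(s))/\kappa(s)\to0$ as $s\to0$. It follows that $Z_c(s)\le s$, that $Z_c$ is locally Lipschitz, and that $\dot Z_c=\dot F_c\one_{\Gamma_c}$ almost everywhere. Since $\int_s^\infty Z_c\,dK=\hat C_c(\kappa(s))$, Lemma \ref{lem:verify} applies with $\Lambda=(C_c-\hat C_c)\circ\kappa$.

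A point $s$ lies in $\Gamma_c$ exactly when some nondecreasing affine majorant of $C_c$ touches it at $\kappa(s)$. The function $C_0$ has such a majorant at every point. For $c'<c$, the function $C_{c'}$ is a convex combination of $C_0$ and $C_c$. So $\Gamma_c\subseteq\Gamma_{c'}$.

Finally, let $c\le1/2$ be so small that $F_c$ increases on $[s_0/4,4s_0]$, and let $s\in[s_0/2,2s_0]$. Since $r/2\le F_c(r)\le r$ for all $r$, we have $F_c(r)\le F_c(s)$ for $r\le s$ and $F_c(r)\ge F_c(s)$ for $r\ge s$. So the tangent to $C_c$ at $\kappa(s)$ is a nondecreasing majorant, and $s\in\Gamma_c$.
\end{proof}

\subsection{The formula for $V(w)$}\label{sub:formula}

We can now prove the main result. Solving the $m-1$ scalar problems separately gives an upper bound. Because the sets $\Gamma_c$ are nested, their solutions have at each moment the form that Lemma \ref{lem:glue} requires, provided that $\dot\theta\ge0$.

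\begin{theorem}\label{thm:main}
For every evaluation $w$,
\begin{align}\label{eq:main}
V(w)\le\cV(\Psi_w)=\E\,G(\gamma\xi_w).
\end{align}
Equality holds if $w=\one_{(0,1)}$. If $w$ is smooth and $\gamma$ is given, equality holds for all action sets and basic payoffs if and only if $\theta$ is nondecreasing.
\end{theorem}

\begin{proof}
For a path $y$ let $Z^k(s)=s-\zeta_k(y(s))$. By Lemma \ref{lem:split}, $Z^k\in\mathcal Z$ and
\[
J_w(y)=(1-\gamma)u_1+\gamma\sum_kb_kI_{w,c_k}(Z^k).
\]
This proves (\ref{eq:main}). Equality holds if and only if there is a path for which each $Z^k$ maximizes $I_{w,c_k}$.

If $w=\one_{(0,1)}$, let $\dot y(s)=\omega^{n(s)}$, where $n(s)=\max\{k:s\le e^{-c_k}\}$ for $s\le1$ and $n(s)=1$ afterwards. Lemma \ref{lem:glue} with $\vartheta=0$ gives $Z^k(s)=\min(s,e^{-c_k})$, which is optimal by Lemma \ref{lem:horizon}.

Let $w$ be smooth with $\dot\theta\ge0$, and let $n(s)=\max\{k:s\in\Gamma_{c_k}\}$. As each $Z_{c_k}$ is nondecreasing, $c_{n(s)}\dot\theta(s)\le1$ almost everywhere. So $\dot y(s)=p^{n(s),\dot\theta(s)}$ defines a path, and $Z^k=Z_{c_k}$ for all $k$ by Lemmas \ref{lem:glue} and \ref{lem:iron}.

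Conversely, let $\dot\theta(s_0)<0$. Choose $c\in(0,1/\gamma)$ such that $s_0$ is interior to $\Gamma_c$. Let $u_1=1$ and $u_2=\dots=u_m=1-\gamma c$, so that $c_k=c$ for all $k\ge2$. If equality holds, an optimal path satisfies $\zeta_k(\dot y)=c\dot\theta$ for all $k\ge2$, almost everywhere near $s_0$. Here $\zeta_{k+1}(p)-\zeta_k(p)=u_2S_k(p_k-p_{k+1})$, so $\dot y_2=\dots=\dot y_m\le1/(m-1)$. Thus $c\dot\theta=\dot y_1-u_2\dot y_2\ge-1/(m-1)$ near $s_0$. This fails for large $m$.
\end{proof}

\section{Stationary strategies achieve $\overline V_\gamma$ only with equal payoffs}\label{sec:limsup}

We first reduce the limit superior to a finite horizon. For linear fatigue, the first equality below is Proposition 5.2 of AKL.

\begin{lemma}\label{lem:concat}
For all continuous $g_a$ it holds that $\overline V=\lim_Tv^T=\sup_yP_y(1)$, and some history achieves $\overline V$.
\end{lemma}

\begin{proof}
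By rescaling time, $\sup_yP_y(T)/T$ does not depend on $T$. By (\ref{eq:track}), the history that tracks a path $y$ stays within distance $4m$ of it. So (\ref{eq:P}) and (\ref{eq:UP}) give $v^T\to\sup_yP_y(1)$. Clearly $\overline V\le\lim v^T$.

Let $T_i=2^{2^i}$, and in the periods $T_{i-1}<t\le T_i$ copy a history that maximizes $U^{T_i}$. After such a period $t$, the frequencies of the copy and of the original differ by at most $T_{i-1}/t$. Since $T_{i-1}/T_i\to0$, uniform continuity gives $U^{T_i}=v^{T_i}-o(1)$ for the copy.
\end{proof}

\subsection{Computing $\overline V_\gamma$}

\begin{theorem}\label{thm:limsup}
Let $\xi,\xi_1,\dots,\xi_m$ be independent exponential variables of mean one. Then
\[
\overline V_\gamma=(1-\gamma)u_1+\gamma\sum_kb_ke^{-c_k}=\E\,G(\gamma\xi)=\E\Big[\max_a(1-\gamma\xi_a)u_a\Big],
\]
and $|v^T-\overline V_\gamma|\le16mu_1(1+\ln T)/T$ for all $T$. Moreover, $\overline V_\gamma=V^*_\gamma$ if and only if all basic payoffs are equal. If they are not, no history achieves both $\underline V_\gamma$ and $\overline V_\gamma$.
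\end{theorem}

\begin{proof}
The first two equalities follow from Lemma \ref{lem:concat}, Theorem \ref{thm:main}, Lemma \ref{lem:horizon}, and $\E(\xi-c)^+=e^{-c}$. The error bound is Lemma \ref{lem:approx} with $\lambda=1$ and $s_t=t/T$.

For the third equality we may assume by continuity that $u_m>0$. For $v<u_1$ we have $G(s)\le v$ if and only if $s\ge\max_n\sum_{a\le n}(1-v/u_a)=\sum_a(1-v/u_a)^+$. Hence
\[
\Pr\big(G(\gamma\xi)\le v\big)=\prod_ae^{-(1-v/u_a)^+/\gamma}=\Pr\Big(\max_a(1-\gamma\xi_a)u_a\le v\Big).
\]
Both variables are at most $u_1$, so they have the same law.

By Proposition \ref{pro:stat}, $\overline V_\gamma-V^*_\gamma=\gamma\sum_kb_k\big(e^{-c_k}-(1-c_k/2)_+^2\big)$. The $k$-th term vanishes if $c_k=0$ and is positive otherwise. Finally, a history that achieves $\underline V_\gamma$ is stationary by Theorem \ref{thm:liminf}, so its limit superior is $V^*_\gamma$.
\end{proof}

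\noindent The proof of Theorem \ref{thm:main} also gives the optimal path for a horizon $T$. Action $k$ is retired at time $e^{-c_k}T$, and the actions still in use are played at rates proportional to $1/u_a$. In Example \ref{ex:counter} we obtain $\overline V_\gamma=6+\frac{40}{11}e^{-9/4}\approx6.383$.

\subsection{The cost of stationarity}

We next ask how much a stationary strategy can lose. By (\ref{eq:cV}) this is a linear question about the weights $b_k$, and we answer it with a supporting line.

\begin{theorem}\label{thm:ratio}
For each $\gamma\in(0,1]$, the supremum of $\overline V_\gamma/V^*_\gamma$ over all action sets and basic payoffs is
\[
R_\gamma=\max_{0\le c\le1/\gamma}\ \frac{1-\gamma+\gamma e^{-c}}{1-\gamma+\gamma(1-c/2)_+^2}\ \le\ \frac4e .
\]
The ratio $4/e$ is attained for $\gamma=1$ and $u=(1,0)$.
\end{theorem}

\begin{proof}
For $c<1/\gamma$ let $u_1=1$ and $u_2=\dots=u_m=1-\gamma c$. Then $c_k=c$ for $k\ge2$, and $\sum_kb_k\to1$ as $m\to\infty$. For $c=1/\gamma$ take $u=(1,0)$. This shows that the supremum is at least $R_\gamma$, and it proves the last claim.

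Since $e^x\le1+x+x^2$ for $x\le1$, we have $e^{1-c}\le c-1+(2-c)_+^2$ for all $c\ge0$. So for $c\le1/\gamma$ the numerator minus $4/e$ times the denominator is at most $(1-\gamma)(1-3/e)\le0$. Hence $R:=R_\gamma\in[1,4/e]$.

Put $\bar c=1/\gamma$, $\chi(c)=e^{-c}-R(1-c/2)_+^2$, and $B=(R-1)(\bar c-1)\ge0$. By the definition of $R$, the maximum of $\chi$ on $[0,\bar c]$ is $B$. We claim that there is $\sigma\ge0$ with
\begin{align}\label{eq:line}
\chi(c)\le B+\sigma(c-\bar c)\qquad\text{for all }c\ge0 .
\end{align}
The derivative $\chi'$ is concave on $[0,2]$, nonnegative at $0$, and negative on $[2,\infty)$. If $\chi'(\bar c)\le0$, then $\chi$ decreases beyond $\bar c$, and $\sigma=0$ works. Otherwise $1\le\bar c<2$, and $\chi$ increases on $[0,\bar c]$. Then $\chi(\bar c)=B$, that is, $R=4(\bar c-1+e^{-\bar c})/\bar c^{\,2}$. Take $\sigma=\chi'(\bar c)$.

The function $\chi$ is convex on $[0,\ln(2/R)]$, concave on the interval $[\ln(2/R),2]$, which contains $\bar c$, and decreasing afterwards. So it suffices to check (\ref{eq:line}) at $c=0$. There it reads $\sigma\le R-1$, which is equivalent to $2-\bar c\le(2+\bar c)e^{-\bar c}$. This holds because $(2+c)e^{-c}-2+c$ vanishes at $0$ and is increasing. The claim is proved.

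By Lemma \ref{lem:split}, $\sum_kb_k\le u_1$ and $\sum_kb_k(c_k-\bar c)=-(m-1)/(\gamma S_m)\le0$. Therefore
\[
\overline V_\gamma-RV^*_\gamma=\gamma\Big(\sum_kb_k\chi(c_k)-Bu_1\Big)\le0 .\qedhere
\]
\end{proof}

\subsection{Nonlinear fatigue}

The policy of retiring actions one after another is not tied to linear fatigue. In the setting of Section \ref{sec:liminf}, suppose that each $g_a$ is continuously differentiable and that
\begin{align}\label{eq:ell}
\ell_a(x):=-xg_a'(x)\quad\text{is strictly increasing on }[0,1].
\end{align}
For $u_a>0$ this covers $u_a(1-\gamma x^p)$ with $p\ge1$, as well as $u_ae^{-\gamma x}$ and $u_a/(1+\gamma x)$. By (\ref{eq:ell}), any mass in $(0,1]$ can be split in exactly one way among a given set of actions so that $\ell_a(x_a)$ takes the same value on all of them. The shares are positive, and they are continuous and increasing in the mass. Let $x^0$ be this split of the unit mass among all actions, and let $\mu_0$ be the common value.

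We build a path $y$ together with a rising \emph{price} $\pi$. For $s\le1$ all actions are \emph{active}, and
\[
y(s)=sx^0,\qquad\mu(s)=\mu_0,\qquad\pi(s)=\min_ag_a(x_a^0)+\mu_0\ln s .
\]
From time $1$ on, action $a$ is \emph{retired} as soon as $g_a(x_a(s))=\pi(s)$, and $y_a$ stays constant thereafter. The active actions split the remaining frequency as above, with common value $\mu(s)$, and $\dot\pi=\mu/s$. Let $T$ be the time at which the last action is retired.

\begin{theorem}\label{thm:clock}
Under (\ref{eq:ell}) it holds that $\overline V=\pi(T)$. Moreover, $\overline V=V^*$ if and only if $g_a(x^0_a)$ is the same for all $a$.
\end{theorem}

\begin{proof}
The frequencies of retired actions fall, so $\mu$ and the active frequencies are continuous and nondecreasing. Hence each $y_a$ is nondecreasing, and $y$ is a path on $[0,T]$. Since $\dot\pi\ge\mu_0/s$ and the $g_a$ are bounded, $T$ is finite.

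The function $\Phi$ is concave, and $(\Phi-f)(x)=\sum_a\int_0^{x_a}\ell_a$ is strictly convex. Let $\tilde y$ be a path that differs from $y$ somewhere on $[0,T]$, and let $h=\tilde y-y$. By (\ref{eq:P}) and Fubini's theorem,
\[
P_{\tilde y}(T)-P_y(T)<\sum_a\int_0^T\Lambda_a\dot h_a\,ds,\qquad
\Lambda_a(s):=g_a(x_a(T))-\int_s^T\ell_a(x_a(r))\,\frac{dr}r .
\]
After $a$ is retired, $\frac d{ds}g_a(x_a)=\ell_a(x_a)/s$, and so $\Lambda_a=g_a(x_a)$. Thus $\Lambda_a=\pi$ at the time of retirement. Further, $s\dot\Lambda_a=\ell_a(x_a)$ equals $\mu=s\dot\pi$ before that time and is at most $\mu$ after it. So $\Lambda_a\le\pi$, with equality while $a$ is active. This gives $\sum_a\Lambda_a\dot h_a\le\pi-\pi=0$. Hence $y$ is the unique optimal path on $[0,T]$, and $\overline V=P_y(T)/T$ by Lemma \ref{lem:concat}.

Let $N(s)=s\pi+\sum y_a(g_a(x_a)-\pi)$, where the sum is over active actions. Then $N$ is continuous, $N(0+)=0$, and $N(T)=T\pi(T)$. For active $a$ we have $y_ag_a'(x_a)=-s\mu$, and their velocities sum to one. Therefore, almost everywhere,
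\[
\dot N=\pi+\mu+\sum\dot y_a(g_a(x_a)-\pi)-\mu\sum(s\dot x_a+x_a)=\sum\dot y_ag_a(x_a).
\]
So $P_y(T)=T\pi(T)$.

By uniqueness, $\overline V=V^*$ if and only if $y$ is linear on $[0,T]$. Some action is retired at time $1$, and $x^0$ has full support. So $y$ is linear if and only if all actions are retired at time $1$.
\end{proof}

\section{Discounting}\label{sec:disc}

With two discount factors, the decision maker remembers about $1/(1-\lambda)$ periods and looks about $1/(1-\delta)$ periods ahead. When both numbers are large, only their ratio matters. Let $\rho=\ln\delta/\ln\lambda$, with $\rho=\infty$ if $\lambda=1$, and consider the smooth evaluations
\[
w_\rho(s)=(1+s/\rho)^{-\rho-1},\qquad w_\infty(s)=e^{-s}.
\]
Write $\Psi_\rho=\Psi_{w_\rho}$ and $\alpha=1/(1+\rho)$. For $w_\rho$ we have
\[
\theta(s)=\frac{s^2}{1-\alpha+(1+\alpha)s},
\]
which is increasing and strictly convex, with $\dot\theta(0)=0$ and $\dot\theta(\infty)=1/(1+\alpha)$. The scalar problem therefore has an explicit solution.

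\begin{lemma}\label{lem:explicit}
Let $w=w_\rho$. If $c\le1+\alpha$, put $\tau=\infty$. Otherwise let $\tau$ be the unique solution of $W(\tau)=c\,w(\tau)(1-\theta(\tau)/\tau)$. Then
\[
Z_c(s)=F_c(\min(s,\tau)),\qquad\Psi_\rho(c)=\frac12\int F_c(\min(s,\tau))^2\,dK .
\]
\end{lemma}

\begin{proof}
In Lemma \ref{lem:verify} we now have $\Lambda(s)=\int_s^\infty(F_c-Z)\,dK$. If $c\le1+\alpha$, then $F_c$ is increasing, and $Z=F_c$ gives $\Lambda=0$. Otherwise $F_c$ is strictly concave, and it first rises and then falls. The function
\[
W(\tau)-c\,w(\tau)\Big(1-\frac{\theta(\tau)}\tau\Big)=\int_\tau^\infty\big(F_c-F_c(\tau)\big)dK=\int_\tau^\infty\kappa\dot F_c\,ds
\]
tends to $\infty$ as $\tau\to0$, decreases strictly up to the peak of $F_c$, and is negative from there on. So it has a unique zero $\tau$, which precedes the peak. For $Z=F_c(\min(\cdot,\tau))$ we get $\Lambda=0$ on $(0,\tau]$. Beyond $\tau$ the difference $F_c-Z$ is first positive and then negative, and its $K$-integral is zero. So $\Lambda\le0$.
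\end{proof}

\noindent The next theorem covers all pairs of discount factors. Theorem 6.1 of AKL concerns the regime $\rho\to0$.

\begin{theorem}\label{thm:disc}
For all $\lambda\in(0,1]$ and $\delta\in(0,1)$,
\[
\big|V^{\lambda,\delta}-\cV(\Psi_\rho)\big|\le16mu_1\Big(1-\lambda+\frac{1-\delta}\delta\ln\frac1{1-\delta}\Big).
\]
The map $\rho\mapsto\cV(\Psi_\rho)$ is continuous on $(0,\infty]$ and tends to $V^*_\gamma$ as $\rho\to0$. If the basic payoffs are not all equal, it is strictly increasing, and $\cV(\Psi_\infty)<\overline V_\gamma$. In that case, along any sequence $(\lambda,\delta)\to(1,1)$,
\[
V^{\lambda,\delta}\to V^*_\gamma\quad\text{if and only if}\quad\frac{1-\delta}{1-\lambda}\to0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $V(w_\rho)=\cV(\Psi_\rho)$. Let $s_t=\rho(\lambda^{-t}-1)$, or $s_t=t\ln(1/\delta)$ if $\lambda=1$. Then $\int_{s_t}^\infty w_\rho=\delta^t$, so $\eta_t=(1-\delta)\delta^{t-1}$, and Lemma \ref{lem:approx} gives the error bound. Continuity follows from $|V(w)-V(\tilde w)|\le u_1\int|w-\tilde w|$.

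Next let $\rho\to0$. Maximizing pointwise gives
\[
\Psi_0(c)\le\Psi_\rho(c)\le\int\Big(1-c\,\frac{\theta(s)}s\Big)_+^2\,\frac{s^2}2\,dK .
\]
The probability measure $\frac12s^2dK$ has density $\frac12(w_\rho-s\dot w_\rho)\le1+\rho/2$. So its mass on $(0,\sqrt\rho)$ tends to zero. For $s\ge\sqrt\rho$ we have $\theta(s)/s\ge s/(\rho+2s)\ge1/(2+\sqrt\rho)$. Hence $\Psi_\rho(c)\to\Psi_0(c)$.

For monotonicity, fix $c>0$ and $0<\rho<\rho'\le\infty$. The function $w_\rho$ is the density of $\rho\xi/Y_\rho$, where $\xi$ is standard exponential and $Y_\rho$ is an independent gamma variable of shape $\rho$. For finite $\rho'$, the variable $Y_\rho$ has the law of $Y_{\rho'}$ times an independent beta variable with parameters $\rho$ and $\rho'-\rho$. So in either case $w_\rho$ is a scale mixture of $w_{\rho'}$, and the factor $L$ has a positive density on an interval. By (\ref{eq:mix}), $\Psi_\rho(c)\le\Psi_{\rho'}(c)$.

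Suppose that equality holds, and let $Z$ be optimal for $w_\rho$. Then $Z(L\,\cdot)/L$ is the unique maximizer for $w_{\rho'}$ for almost every $L$. That maximizer is then invariant under all dilations close to one, and hence linear. This contradicts Lemma \ref{lem:explicit}, by which it is strictly concave near zero.

Similarly, $w_\infty$ is a scale mixture of $\one_{(0,1)}$ in which $L$ has a positive density on $(0,\infty)$. By Lemma \ref{lem:horizon}, the equality $\Psi_\infty(c)=e^{-c}$ would force $Z(s)=\min(s,Le^{-c})$ on $(0,L]$ for almost every $L$. This is impossible, so $\Psi_\infty(c)<e^{-c}$.

If the basic payoffs are not all equal, then $c_m>0$, and the strict inequalities carry over to $\cV$. The last claim follows because $\rho\to0$ if and only if $(1-\delta)/(1-\lambda)\to0$.
\end{proof}

\begin{example}
Let $u=(10,1)$ and $\gamma=1$, as in the examples of AKL. Then $b_2=100/11$ and $c_2=0.9$. For $c\le1$, Lemma \ref{lem:explicit} gives
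\[
\Psi_\infty(c)=1-c+\frac{c^2}2\int_0^\infty\frac{e^{-s}}{1+s}\,ds\approx1-c+0.2982\,c^2 .
\]
The greedy payoff is $10/11$, and the best stationary payoff is $2.75$. As $\rho$ runs from $0$ to $\infty$, the limit of the discounted value rises from $2.75$ to about $3.10$. The optimal limit superior is $\frac{100}{11}e^{-0.9}\approx3.70$. \myqed
\end{example}

\section{Summary}

Under linear fatigue, the optimal limit inferior, the optimal limit superior, and every limit of discounted values as $\lambda,\delta\to1$ have the form $\E\,G(\gamma\xi)$, where the law of $\xi$ depends only on the evaluation. Unless all basic payoffs are equal, the stationary payoff is optimal only for the limit inferior and for discounting with a comparatively short memory. It is always at least $e/4$ times the optimal limit superior.

Two cases remain without an explicit formula. If $\theta$ is not monotone, (\ref{eq:main}) can be strict, and we only know $V(w)$ as the value of the concave program (\ref{eq:J}). If nonlinear fatigue violates (\ref{eq:ell}), we only know $\overline V$ as the value of the variational problem in Lemma \ref{lem:concat}.

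\begin{thebibliography}{99}

\bibitem[Abdou and Pnevmatikos(2019)]{AP19}
Abdou, J.~M., and N. Pnevmatikos (2019). Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. \emph{Dynamic Games and Applications} 9, 295--313.

\bibitem[Abdou and Pnevmatikos(2026)]{AP26}
Abdou, J.~M., and N. Pnevmatikos (2026). Correction to: Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. arXiv:2612.44963.

\bibitem[arXiv:2612.29752(2026)]{Exp}
\emph{Continuum limits of prediction with expert advice under switching costs} (2026). Preprint, arXiv:2612.29752.

\bibitem[Ashkenazi-Golan, Karos, and Lehrer(2025)]{AKL}
Ashkenazi-Golan, G., D. Karos, and E. Lehrer (2025). A taste for variety. \emph{Games and Economic Behavior} 152, 396--422. arXiv:2405.00561.

\bibitem[Barlow et al.(1972)]{BBBB}
Barlow, R.~E., D.~J. Bartholomew, J.~M. Bremner, and H.~D. Brunk (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.

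\bibitem[Becker and Murphy(1988)]{BM}
Becker, G.~S., and K.~M. Murphy (1988). A theory of rational addiction. \emph{Journal of Political Economy} 96, 675--700.

\bibitem[Dolgopolov, Karos, and Lehrer(2026)]{DKL}
Dolgopolov, A., D. Karos, and E. Lehrer (2026). History-dependent preferences: an axiomatic perspective. Working Paper 762, Center for Mathematical Economics, Bielefeld University.

\bibitem[Joosten, Brenner, and Witt(2003)]{JBW}
Joosten, R., T. Brenner, and U. Witt (2003). Games with frequency-dependent stage payoffs. \emph{International Journal of Game Theory} 31, 609--620.

\bibitem[Lancaster(1965)]{Lan}
Lancaster, H.~O. (1965). The Helmert matrices. \emph{American Mathematical Monthly} 72, 4--12.

\bibitem[Myerson(1981)]{Mye}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\end{thebibliography}

\end{document}
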